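# Testing for Weak Instruments with Several Endogenous Regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Stock–Yogo test for weak instruments in a linear model with $p$ endogenous regressors and $k$ instruments. The critical values of this test rest on two conjectures: that the maximal bias of the two-stage least squares estimator, and the maximal size of its Wald test, decrease in every eigenvalue of the concentration matrix. We decide both. The first is true whenever the bias exists. The second is false for all $k\ge p\ge2$, and a tabulated critical value for $k=p=2$ does not keep its level.

We also find the least favourable distribution of the Cragg–Donald statistic under the hypothesis of a large bias. It is a scaled non-central $F$ distribution, and it gives explicit critical values of exact size for every $p$. The proofs represent the bias through a conditionally non-central Schur complement. They also use a new inequality for the smallest eigenvalue of a non-central Wishart matrix.

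## 1. Introduction

Instrumental variables regression is one of the main tools for estimating causal effects in economics and epidemiology. If the instruments are only weakly correlated with the regressors, the two-stage least squares (TSLS) estimator is biased and its Wald test can reject far too often (see Staiger and Stock (1997), and Andrews, Stock and Sun (2019) for a survey). Empirical studies therefore routinely report a preliminary test of instrument strength.

Under homoskedasticity the standard procedure is that of Stock and Yogo (2005). They call the instruments weak if the worst-case bias, or the worst-case size of the Wald test, exceeds a given tolerance. They test this hypothesis with the statistic of Cragg and Donald (1993), which is the smallest eigenvalue of a non-central Fisher matrix. With several endogenous regressors, both criteria depend on all eigenvalues of the concentration matrix. Stock and Yogo reduce the problem to the smallest one by taking the criteria to be monotone in each eigenvalue. They support this by numerical work and by a limit with a growing number of instruments. Even if monotonicity is granted, the resulting test is conservative.

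The case of one endogenous regressor is well understood. The exact bias goes back to Richardson (1968) and Sawa (1972), and Skeels and Windmeijer (2018) used it to derive the bias tables analytically. Lee et al. (2022) analysed the size of the $t$-test with one instrument.

Less is known for several regressors. Series expansions of the relevant moments were given by Hillier, Kinal and Srivastava (1984) and Hillier and Kan (2022). Sanderson and Windmeijer (2016) showed that the problem reduces to one with a single regressor if exactly one direction is weakly identified and all others are strongly identified. The robust tests of Montiel Olea and Pflueger (2013), for one regressor, and Lewis and Mertens (2025), for several, control a Nagar approximation of the bias rather than the bias itself. To our knowledge, neither monotonicity conjecture has been decided for $p\ge2$, and the exact critical values for the bias criterion have remained unknown.

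Our approach is taken from the work of Bodnar, Dette and Parolya (2019) on testing the independence of two Gaussian vectors. These authors diagonalize the parameter by orthogonal invariance and condition on one block of the data. This leaves a non-central Wishart law with a random non-centrality parameter, whose randomness they then treat separately. Here we condition on the first-stage estimates of all regressors but one. What remains is a model with one regressor and a random concentration parameter.

Section 2 states the testing problem and the two conjectures. In Section 3 we prove the bias conjecture and construct a test of exact size. The main step is an inequality that replaces the random concentration parameter by a deterministic one, and it may be useful elsewhere. Section 4 disproves the size conjecture and examines how large the failure is. All proofs are collected in Section 5.

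## 2. Testing for weak instruments

Consider $n$ observations from the model
$$
y=Y\beta+u,\qquad Y=Z\Pi+V,
$$
where $Y$ is $n\times p$ and $Z$ is a fixed $n\times k$ matrix of rank $k\ge p$. The rows of $(u,V)$ are i.i.d. centred normal vectors with covariance blocks $\sigma_u^2>0$, $\Sigma_{Vu}$ and $\Sigma_{VV}>0$. Exogenous regressors are assumed to have been partialled out. We write $P_A$ for the projection onto the column space of $A$, $|\cdot|$ for the Euclidean or Frobenius norm, and $e_j$ for the coordinate vectors.

Define
$$
X=(Z^\top Z)^{-1/2}Z^\top Y\Sigma_{VV}^{-1/2}=M+G,\qquad
w=\frac{(Z^\top Z)^{-1/2}Z^\top u}{\sigma_u},\qquad
\rho=\frac{\Sigma_{VV}^{-1/2}\Sigma_{Vu}}{\sigma_u},
$$
where $M=\mathrm EX$. The $k\times p$ matrix $G$ has independent standard normal entries, and
$$
w=G\rho+(1-|\rho|^2)^{1/2}\eta
$$
with $\eta\sim\mathcal N_k(0,I)$ independent of $G$. The matrix $W=X^\top X$ is non-central Wishart. Its non-centrality parameter $\Omega=M^\top M$ is the *concentration matrix*, and we denote the eigenvalues of $\Omega$ by $\omega_1,\dots,\omega_p$.

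The standardized error of the TSLS estimator $\hat\beta=(Y^\top P_ZY)^{-1}Y^\top P_Zy$ is
$$
\Delta=\Sigma_{VV}^{1/2}(\hat\beta-\beta)/\sigma_u=W^{-1}X^\top w .
$$
For $k>p$ its mean exists and equals $H\rho$, where $H=\mathrm E[W^{-1}X^\top G]$. In the same units, ordinary least squares has bias $\rho$ when the instruments are irrelevant. The *maximal relative bias* is
$$
B(\Omega)=\sup_{0<|\rho|\le1}\frac{|H\rho|}{|\rho|}. \tag{2.1}
$$

Let $\nu=n-k\ge p$ and $\hat\Sigma_{VV}=Y^\top(I-P_Z)Y/\nu$. The Cragg–Donald statistic is
$$
T_{CD}=\frac1k\lambda_{\min}\big(Y^\top P_ZY\,\hat\Sigma_{VV}^{-1}\big)=\frac1k\lambda_{\min}(WS^{-1}), \tag{2.2}
$$
where $\nu S\sim W_p(\nu,I)$ is independent of $X$.

Stock and Yogo work with the asymptotics of Staiger and Stock (1997), in which $\Pi$ is of order $n^{-1/2}$ and the errors are homoskedastic but need not be normal. The limits are then given by the same formulas with $S=I$. We include this case as $\nu=\infty$. Under these asymptotics the Wald statistic for $\beta$, in chi-square form and at the true value, converges in distribution to
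$$
\mathcal W=\frac{w^\top P_Xw}{1-2\rho^\top\Delta+|\Delta|^2}. \tag{2.3}
$$
Let $\alpha_0\in(0,1)$ be the nominal level of the Wald test and $c$ the $(1-\alpha_0)$-quantile of $\chi^2_p$. The rejection probability and the *maximal size* are
$$
R(\Omega,\rho)=\mathrm P(\mathcal W>c),\qquad R(\Omega)=\sup_{|\rho|\le1}R(\Omega,\rho).
$$

The problem is invariant under $(X,w,\rho)\mapsto(O_1XO_2,\,O_1w,\,O_2^\top\rho)$ for orthogonal $O_1,O_2$. Hence $B(\Omega)$, $R(\Omega)$ and the law of $T_{CD}$ depend only on the eigenvalues of $\Omega$, and we may take
$$
M=(\sqrt{\omega_1}\,e_1,\dots,\sqrt{\omega_p}\,e_p). \tag{2.4}
$$

The hypotheses of weak instruments are
$$
H_0:\ B(\Omega)\ge b\qquad\text{versus}\qquad H_1:\ B(\Omega)<b, \tag{2.5}
$$
and
$$
H_0:\ R(\Omega)\ge r_0\qquad\text{versus}\qquad H_1:\ R(\Omega)<r_0, \tag{2.6}
$$
for given tolerances $b$ and $r_0$. Stock and Yogo (2005, Section 3) rely on the following two statements.

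**Conjecture B.** *$B(\Omega)$ is non-increasing in each eigenvalue of $\Omega$.*

**Conjecture S.** *$R(\Omega)$ is non-increasing in each eigenvalue of $\Omega$.*

If they hold, the worst case for a given smallest eigenvalue $\omega_{\min}$ is $\Omega=\omega_{\min}I$. One then solves $B(\ell I)=b$, or $R(\ell I)=r_0$, by simulation. The null hypothesis is rejected at level $\alpha$ if
$$
T_{CD}>\frac1k\chi^2_{k;1-\alpha}(\ell), \tag{2.7}
$$
where $\chi^2_{k;1-\alpha}(\ell)$ is the $(1-\alpha)$-quantile of the chi-square law with non-centrality $\ell$.

For $p=1$ the bias is known explicitly. For $m\ge2$ put
$$
g_m(x)={}_1F_1\big(1;\tfrac m2;-\tfrac x2\big)=\mathrm E\,e^{-xU/2}, \tag{2.8}
$$
where $U\in[0,1]$ satisfies $\mathrm P(U>t)=(1-t)^{m/2-1}$ for $0\le t<1$. Thus $g_m$ decreases strictly from $1$ to $0$ on $[0,\infty)$. For example, $g_2(x)=e^{-x/2}$ and $g_4(x)=2(1-e^{-x/2})/x$. The following formula is classical (see Sawa (1972) and Skeels and Windmeijer (2018)).

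**Proposition 1.** *If $\xi\sim\mathcal N_m(\theta,I)$ and $m\ge2$, then*
$$
\mathrm E\big[\xi^\top(\xi-\theta)/|\xi|^2\big]=g_m(|\theta|^2).
$$
*In particular, $B(\omega)=g_k(\omega)$ for $p=1$.*

## 3. The maximal bias and a test of exact size

From now on let $m=k-p+1$. Partition $X=(x_1,X_2)$ and $M=(\mu_1,M_2)$ after the first column, and put $P^\perp=I-P_{X_2}$. The corresponding Schur complement of $W$ is $W_{11\cdot2}=|P^\perp x_1|^2$. Since $x_1$ and $X_2$ are independent,
$$
W_{11\cdot2}\,\big|\,X_2\ \sim\ \chi^2_m(\Theta_1),\qquad \Theta_1=|P^\perp\mu_1|^2. \tag{3.1}
$$
We define $\Theta_i$ in the same way, with the $i$th column in place of the first.

**Proposition 2.** *Let $M$ be given by (2.4). Then*
$$
\Theta_i=\omega_iQ_i,\qquad Q_i=\big(1+z^\top W_{(i)}^{-1}z\big)^{-1}. \tag{3.2}
$$
*Here $W_{(i)}$ is the Gram matrix of the columns of $X$ after deletion of row $i$ and column $i$, and $z\sim\mathcal N_{p-1}(0,I)$ is independent of $W_{(i)}$. For $p=1$ we set $Q_1=1$. If $k>p$, then $H$ is diagonal and*
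$$
B(\Omega)=\max_{1\le i\le p}\mathrm E\,g_m(\Theta_i). \tag{3.3}
$$

The other regressors thus have two effects on the $i$th one. They use up $p-1$ instruments, and they multiply its concentration parameter by a random factor $Q_i\le1$. This factor turns out to increase stochastically with their strength, which proves Conjecture B.

**Theorem 1.** *Let $k>p\ge1$. If $\Omega$ is singular, then $B(\Omega)=1$. On the non-singular matrices, $B(\Omega)$ is strictly decreasing in each eigenvalue. Moreover,*
$$
g_m(\omega_{\min})\le B(\Omega)\le B(\omega_{\min}I). \tag{3.4}
$$

Theorem 1 justifies the bias tables of Stock and Yogo, up to their simulation error. It does not give the best critical value. Weakening the other regressors raises the bias but also lowers $T_{CD}$, and these two effects have to be compared. The following inequality makes the comparison possible.

**Theorem 2.** *Let $k\ge p\ge1$, let $M$ be any $k\times p$ matrix, and define $\Theta_1$ by (3.1). Put*
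$$
\psi=-2\log\mathrm E\,e^{-\Theta_1/2}.
$$
*Then for every $x\ge0$,*
$$
\mathrm P\big(\lambda_{\min}(W)>x\big)\le\mathrm P\big(\chi^2_m(\psi)>x\big).
$$

For singular $\Omega$ this gives the known bound by a central $\chi^2_m$ law (see, e.g., Guggenberger et al. (2012)). In general it does not follow from $\lambda_{\min}(W)\le W_{11\cdot2}$. Indeed, $\mathrm EW_{11\cdot2}=m+\mathrm E\Theta_1>m+\psi$ unless $\Theta_1$ is constant, so the Schur complement itself violates the bound.

Let $F_{m,\nu}(\delta)$ denote a non-central $F$ variable, with $F_{m,\infty}(\delta)=\chi^2_m(\delta)/m$. Our main result identifies the least favourable null distribution in the problem (2.5).

**Theorem 3.** *Let $k>p\ge1$, $p\le\nu\le\infty$ and $b\in(0,1]$, and let $\delta_b$ be the solution of $g_m(\delta_b)=b$. Then for every $x\ge0$,*
$$
\sup_{\Omega:\,B(\Omega)\ge b}\mathrm P(T_{CD}>x)=\mathrm P\Big(\frac mkF_{m,\nu}(\delta_b)>x\Big).
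$$
*The supremum is approached along $\Omega=\operatorname{diag}(\delta_b,L,\dots,L)$ as $L\to\infty$.*

Consequently, the test that rejects the null hypothesis in (2.5) if
$$
T_{CD}>\frac mk\,F_{m,\nu;1-\alpha}(\delta_b) \tag{3.5}
$$
has size exactly $\alpha$, and no smaller constant is a valid critical value.

**Remark 1 (Comparison with the tables).** Let $\nu=\infty$, $b<1$ and $p\ge2$. The critical value in (3.5) is strictly smaller than that in (2.7), because $m<k$ and, by (3.4), $\delta_b\le\ell$. It also needs no simulation. For example, if $m=4$, $b=0.1$ and $\alpha=0.05$, then $\delta_b\approx20.0$ and $\chi^2_{4;0.95}(\delta_b)\approx40.9$. This gives the following values.

| $(p,k)$ | $(1,4)$ | $(2,5)$ | $(3,6)$ | $(4,7)$ |
|---|---|---|---|---|
| Stock and Yogo (2005) | 10.27 | 8.78 | 7.77 | not tabulated |
| Test (3.5) | 10.2 | 8.2 | 6.8 | 5.8 |

**Remark 2 (Several weak directions).** The test (3.5) compares $kT_{CD}/m$ with the critical value for one regressor and $m$ instruments. Sanderson and Windmeijer (2016) obtained this calibration for the case of exactly one weak direction. Theorem 3 shows that it is valid for every concentration matrix.

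**Remark 3 (A confidence bound).** The values of $b$ that are not rejected by (3.5) form a confidence set for $B(\Omega)$ with coverage at least $1-\alpha$. Its supremum is an upper confidence bound for the bias, which can be reported without choosing a tolerance.

## 4. The maximal size of the Wald test

For the size criterion there is a competing effect. Poorly estimated coefficients of the other regressors inflate the residual variance, which is the denominator of (2.3), and this makes rejections less likely. The next result shows that this effect prevails for large concentration parameters.

Let $f_p$ be the density of $\chi^2_p$, and put
$$
d=k-p,\qquad \gamma=c^2+(2d-p-2)c+d(d-1).
$$

**Theorem 4.** *Let $k\ge p\ge1$. As $\omega_{\min}\to\infty$, uniformly in $|\rho|\le1$,*
$$
R(\Omega,\rho)=\alpha_0+\frac{cf_p(c)}p\Big(\gamma\,\rho^\top\Omega^{-1}\rho-c\operatorname{tr}\Omega^{-1}\Big)+o(\omega_{\min}^{-1}). \tag{4.1}
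$$
*If $p\ge2$ and $L>1$, then*
$$
\lim_{\omega\to\infty}\omega\Big[R\big(\operatorname{diag}(\omega,\dots,\omega,L\omega)\big)-R(\omega I)\Big]=\frac{c^2f_p(c)}p\Big(1-\frac1L\Big)>0. \tag{4.2}
$$
*Hence Conjecture S is false for all $k\ge p\ge2$ and every nominal level $\alpha_0$.*

Expansions of the type (4.1) are classical for structural test statistics (see Rothenberg (1984) and Morimune (1989)). What matters here is the negative sign of the trace term.

Theorem 4 concerns small size distortions. The next result shows that the failure also affects the range used in practice, and that it can be large. Recall that for $k=p=2$, $\alpha_0=\alpha=0.05$ and $r_0=0.10$, the critical value tabulated by Stock and Yogo is $7.03$.

**Proposition 3.** *Let $k=p$ and $\nu=\infty$.*

*(a) Let $p=2$, $\alpha_0=0.05$ and $\Omega=\operatorname{diag}(2\log20,\,L)$. For all sufficiently large $L$,*
$$
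R(\Omega)>0.10\qquad\text{and}\qquad\mathrm P(T_{CD}>7.03)>0.096 .
$$
*Thus the tabulated test of (2.6) with nominal level $5\%$ has size above $9.6\%$.*

*(b) For every fixed $\omega>0$ and $\alpha_0\in(0,1)$,*
$$
\limsup_{p\to\infty}R(\omega I)\le\mathrm P(\chi^2_1>\omega),\qquad
\liminf_{p\to\infty}\ \sup_{L\ge\omega}R\big(\operatorname{diag}(\omega,L,\dots,L)\big)>\frac12 .
$$

For example, take $\omega=4$ and $p$ large. Strengthening the instruments in all directions but one then raises the maximal size from below $5\%$ to above $50\%$.

**Remark 4 (Scope).** For $k=p$ the limited information maximum likelihood estimator coincides with TSLS, so Proposition 3 applies to it as well. We do not determine exact critical values for the problem (2.6), which remains open. We also make no claim for heteroskedastic errors.

## 5. Appendix: Proofs

**Proof of Proposition 1.** Put $x=|\theta|^2$. We have $|\xi|^{-2}=\frac12\int_0^\infty e^{-s|\xi|^2/2}ds$ and
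$$
\mathrm E\big[\xi e^{-s|\xi|^2/2}\big]=\theta\,(1+s)^{-m/2-1}\exp\Big(-\frac{sx}{2(1+s)}\Big).
$$
Fubini's theorem applies because $\mathrm E|\xi|^{-1}<\infty$ for $m\ge2$. The substitution $t=s/(1+s)$ gives
$$
\mathrm E\,\frac{\theta^\top\xi}{|\xi|^2}=\frac x2\int_0^1(1-t)^{m/2-1}e^{-tx/2}\,dt=1-\mathrm Ee^{-xU/2}.\qquad\square
$$

**Proof of Proposition 2.** It suffices to consider $i=1$. Under (2.4) the first row $z^\top$ of $X_2$ has mean zero and is independent of the other rows. Moreover, $X_2^\top X_2=W_{(1)}+zz^\top$. Therefore
$$
|P^\perp e_1|^2=1-z^\top(W_{(1)}+zz^\top)^{-1}z=\big(1+z^\top W_{(1)}^{-1}z\big)^{-1},
$$
which is (3.2).

Now let $k>p$. The first row of $W^{-1}X^\top$ is $\xi^\top/|\xi|^2$ with $\xi=P^\perp x_1$. Given $X_2$, the vector $\xi$ is normal on an $m$-dimensional subspace, with identity covariance and mean $P^\perp\mu_1$. Hence $|\xi|^{-1}$ has finite moments of every order below $m$. Since $m\ge2$, Hölder's inequality shows that $H$ and $\mathrm E\Delta$ exist. Proposition 1, applied conditionally on $X_2$, gives
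$$
H_{11}=\mathrm E\,\frac{\xi^\top(\xi-P^\perp\mu_1)}{|\xi|^2}=\mathrm E\,g_m(\Theta_1).
$$

Changing the signs of both row $j$ and column $j$ preserves $M$ and the law of $G$. It changes the signs of the off-diagonal entries in row and column $j$ of $W^{-1}X^\top G$. Thus $H$ is diagonal. Its diagonal entries are positive, and (3.3) follows. $\square$

The proof of Theorem 1 uses a comparison theorem due to Śniady (2002) for complex matrices. The real version below is proved in Banks et al. (2021).

**Lemma 1.** *Let $C$ and $C'$ be real square matrices of the same order, each with distinct singular values, and suppose that their ordered singular values satisfy $s_j(C)\le s_j(C')$ for all $j$. Then there is a coupling of two matrices $N,N'$, each with independent standard normal entries, such that $s_j(C+N)\le s_j(C'+N')$ for all $j$ almost surely.*

The coordinatewise stochastic order is preserved under weak limits. The assumption of distinct singular values can therefore be dropped.

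**Proof of Theorem 1.** Put $h_i=\mathrm Eg_m(\omega_iQ_i)$. Since $0<Q_i\le1$, we have $g_m(\omega_i)\le h_i\le1$. This proves the claim for singular $\Omega$ and the lower bound in (3.4). The law of $Q_i$ does not involve $\omega_i$, so $h_i$ is strictly decreasing in $\omega_i$. By (3.3), it remains to show that $h_i$ is strictly decreasing in $\omega_j$ when $j\ne i$ and $\omega_i>0$.

Write $W_{(i)}=A^\top A+N^\top N$. Here $A$ is the square matrix $\operatorname{diag}(\sqrt{\omega_l})_{l\ne i}$ plus standard normal noise, and $N$ is an independent standard normal matrix of size $(k-p)\times(p-1)$. The pair $(z^\top,N)$ is independent of $A$, and its law is invariant under right multiplication by an orthogonal matrix. Consequently
$$
z^\top W_{(i)}^{-1}z\ \overset d=\ z^\top\Big(\operatorname{diag}\big(s_l(A)^2\big)+N^\top N\Big)^{-1}z .
$$
The right-hand side is non-increasing in every $s_l(A)$. By Lemma 1, $Q_i$ is stochastically non-decreasing in $\omega_j$.

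As $g_m$ is strictly decreasing, it now suffices to show that different values of $\omega_j$ give different laws of $Q_i$. The formula for the volume of an ellipsoid and dominated convergence give
$$
\lim_{\epsilon\downarrow0}\epsilon^{-(p-1)/2}\,\mathrm P\big(z^\top W_{(i)}^{-1}z\le\epsilon\big)=C_p\,\mathrm E(\det W_{(i)})^{1/2}
$$
with a constant $C_p>0$. The determinant is the product of the minor without column $j$ and the Schur complement of that column. Given the other columns, this Schur complement has the law $\chi^2_m(\omega_j\tilde Q)$ with $\tilde Q>0$, as in (3.1). Neither the minor nor $\tilde Q$ involves $\omega_j$. The limit is therefore strictly increasing in $\omega_j$. $\square$

**Proof of Theorem 2.** The case $p=1$ is trivial, so let $p\ge2$. For $\tau>0$ and a $k\times p$ matrix $A=(a_1,A_2)$, define
$$
\Psi(\tau,A)=-2\tau\log\int\exp\Big(-\frac{|(I-P_\Xi)a_1|^2}{2\tau}\Big)\varphi_\tau(\Xi-A_2)\,d\Xi . \tag{5.1}
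$$
The integral runs over $k\times(p-1)$ matrices $\Xi$, and $\varphi_\tau$ is the density of such a matrix with independent $\mathcal N(0,\tau)$ entries. The function $\Psi$ is smooth and non-negative, and $\Psi(1,M)=\psi$.

We compare $\Psi$, evaluated along a matrix Brownian motion, with a squared Bessel process. This kind of interpolation is familiar from the work of Bakry and Ledoux (1996) on Gaussian isoperimetry. The estimate in Step 1 is related to the gradient bound of Hamilton (1993).

*Step 1: a gradient bound.* We show that
$$
D:=4\Psi-|\nabla_A\Psi|^2\ge0. \tag{5.2}
$$
Let $\langle\cdot\rangle$ denote expectation under the probability density proportional to the integrand in (5.1), and put $\theta=|(I-P_\Xi)a_1|^2$. Differentiation under the integral gives
$$
\nabla_{a_1}\Psi=2\big\langle(I-P_\Xi)a_1\big\rangle,\qquad\nabla_{A_2}\Psi=-2\langle\Xi-A_2\rangle .
$$
By Jensen's inequality, $|\nabla_{a_1}\Psi|^2\le4\langle\theta\rangle$.

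The tilted law has density $\exp\{(\Psi-\theta)/(2\tau)\}$ with respect to $\varphi_\tau(\Xi-A_2)\,d\Xi$. Hence, for every matrix $C$,
$$
\Big\langle\exp\Big\{\operatorname{tr}C^\top(\Xi-A_2)-\frac{\Psi-\theta}{2\tau}\Big\}\Big\rangle=e^{\tau|C|^2/2}.
$$
Apply Jensen's inequality again and choose $C=\langle\Xi-A_2\rangle/\tau$. This yields
$$
|\langle\Xi-A_2\rangle|^2\le\Psi-\langle\theta\rangle,
$$
that is, $|\nabla_{A_2}\Psi|^2\le4\Psi-4\langle\theta\rangle$. Adding the two bounds proves (5.2).

*Step 2: an equation for $\Psi$.* For almost every $\Xi$ the projection $I-P_\Xi$ has rank $m$. Then $\tau^{-m/2}\exp\{-|(I-P_\Xi)a_1|^2/(2\tau)\}$ solves the heat equation in $a_1$, while $\varphi_\tau(\Xi-A_2)$ solves it in $A_2$. Integrating their product over $\Xi$, we find that $\tau^{-m/2}e^{-\Psi/(2\tau)}$ is annihilated by
$$
\mathcal L=\tfrac12\nabla_A^2-\partial_\tau,
$$
where $\nabla_A^2$ is the Laplacian. Written in terms of $\Psi$, this says
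$$
\mathcal L\Psi=m-\frac\Psi\tau+\frac{|\nabla_A\Psi|^2}{4\tau}=m-\frac D{4\tau}. \tag{5.3}
$$

*Step 3: a supermartingale.* Let $\phi$ be bounded, continuous and non-decreasing on $[0,\infty)$, and put
$$
\Phi(\tau,x)=\mathrm E\,\phi\big(\tau\chi^2_m(x/\tau)\big).
$$
This function is non-decreasing in $x$ and extends continuously to $\tau=0$ with $\Phi(0,x)=\phi(x)$. The heat equation for radial functions on $\mathbb R^m$ gives
$$
\Phi_\tau=2x\Phi_{xx}+m\Phi_x. \tag{5.4}
$$

Put $\phi_j=\mathrm E\phi(\tau\chi^2_{m+2j})$, which is non-decreasing in $j$. The Poisson mixture representation of the non-central chi-square law gives
$$
e^{x/(2\tau)}\Phi_x(\tau,x)=\frac1{2\tau}\sum_{j\ge0}\frac{\phi_{j+1}-\phi_j}{j!}\Big(\frac x{2\tau}\Big)^j .
$$
The right-hand side is non-decreasing in $x\ge0$. Hence
$$
\Phi_{xx}+\frac{\Phi_x}{2\tau}\ge0. \tag{5.5}
$$
Combining (5.2)–(5.5), we obtain
$$
\begin{aligned}
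\mathcal L\big[\Phi(\tau,\Psi)\big]
&=\tfrac12\Phi_{xx}(4\Psi-D)+\Phi_x\Big(m-\frac D{4\tau}\Big)-\Phi_\tau\\
&=-\frac D2\Big(\Phi_{xx}+\frac{\Phi_x}{2\tau}\Big)\le0 .
\end{aligned}
$$

Let $(X_t)_{0\le t\le1}$ be a standard $k\times p$ Brownian motion started at $M$, whose value at time $1$ is $X$. By Itô's formula,
$$
\Phi\big(1-t,\Psi(1-t,X_t)\big),\qquad0\le t<1, \tag{5.6}
$$
is a local supermartingale. It is bounded and hence a supermartingale. Its initial value is $\mathrm E\phi(\chi^2_m(\psi))$.

*Step 4: the terminal value.* The matrix $(P_\Xi a_1,\Xi)$ has rank less than $p$. Its squared distance from $A$ is therefore at least $\lambda_{\min}(A^\top A)$, which means that
$$
\theta+|\Xi-A_2|^2\ge\lambda_{\min}(A^\top A).
$$
Fix $\epsilon\in(0,1)$. Since $\theta\ge0$, it follows that $\theta\ge(1-\epsilon)\{\lambda_{\min}(A^\top A)-|\Xi-A_2|^2\}$. Inserting this in (5.1) and evaluating the Gaussian integral, we get
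$$
\Psi(\tau,A)\ge(1-\epsilon)\lambda_{\min}(A^\top A)-\tau k(p-1)\log(1/\epsilon).
$$
As $\epsilon$ is arbitrary, $\liminf_{t\uparrow1}\Psi(1-t,X_t)\ge\lambda_{\min}(W)$ almost surely. Fatou's lemma applied to (5.6) now gives
$$
\mathrm E\,\phi\big(\lambda_{\min}(W)\big)\le\mathrm E\,\phi\big(\chi^2_m(\psi)\big).
$$
This holds for every bounded continuous non-decreasing $\phi$, which proves the theorem. $\square$

**Proof of Theorem 3.** Suppose that $B(\Omega)\ge b$. After relabelling, we may assume that the maximum in (3.3) is attained at $i=1$. Let $U$ be as in (2.8) and independent of $\Theta_1$. The map $t\mapsto t^U$ is concave, so Jensen's inequality given $U$ yields
$$
b\le\mathrm E\,g_m(\Theta_1)=\mathrm E\big[(e^{-\Theta_1/2})^U\big]\le\mathrm E\big[(e^{-\psi/2})^U\big]=g_m(\psi).
$$
Hence $\psi\le\delta_b$. By Theorem 2, $\lambda_{\min}(W)$ is stochastically dominated by $\chi^2_m(\delta_b)$.

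Let $v$ be a unit eigenvector of $W$ for its smallest eigenvalue. Then
$$
kT_{CD}\le\frac{v^\top Wv}{v^\top Sv}=\frac{\lambda_{\min}(W)}{v^\top Sv}.
$$
Given $W$, the denominator has the law $\chi^2_\nu/\nu$, and it equals $1$ if $\nu=\infty$. It is therefore independent of the numerator. This proves that the supremum is at most the stated value.

For the converse, take $\Omega=\operatorname{diag}(\delta_b,L,\dots,L)$ with $L\ge\delta_b$. By (3.4), this matrix satisfies $B(\Omega)\ge b$. As $L\to\infty$,
$$
X\operatorname{diag}(1,L^{-1/2},\dots,L^{-1/2})\longrightarrow(x_1,e_2,\dots,e_p)\qquad\text{almost surely}.
$$
It follows that $W^{-1}\to e_1e_1^\top/\chi$, where $\chi\sim\chi^2_m(\delta_b)$ is the sum of squares of the entries $1,p+1,\dots,k$ of $x_1$. Hence
$$
kT_{CD}=1/\lambda_{\max}(SW^{-1})\longrightarrow\chi/S_{11}.
$$
The limit has the continuous law of $mF_{m,\nu}(\delta_b)$. $\square$

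**Proof of Theorem 4.** We use the form (2.4).

*Step 1: the form of the expansion.* Put $\varepsilon_j=\omega_j^{-1/2}$, $D_\varepsilon=\operatorname{diag}(\varepsilon_j)$ and $J=(e_1,\dots,e_p)$. With $X_\varepsilon=XD_\varepsilon=J+GD_\varepsilon$ we have
$$
P_X=P_{X_\varepsilon},\qquad\Delta=D_\varepsilon(X_\varepsilon^\top X_\varepsilon)^{-1}X_\varepsilon^\top w .
$$
These formulas define $\mathcal W$ for all $\varepsilon\in\mathbb R^p$, and $\mathcal W=|J^\top w|^2$ at $\varepsilon=0$.

Write $G=w\rho^\top+\tilde G(I-\rho\rho^\top)^{1/2}$, where $\tilde G$ is standard normal and independent of $w$. Let $a=|J^\top w|$. Let $N$ collect $J^\top w/a$, the last $k-p$ entries of $w$, and $\tilde G$. Then $a$ and $N$ are independent, and outside an event of probability $O(|\varepsilon|^3)$ both $a$ and $|N|$ are at most $\log(1/|\varepsilon|)$.

On this set, and along the segment from $0$ to $\varepsilon$, the derivatives of $\mathcal W$ in $(\varepsilon,a)$ up to order three are bounded by a power of $\log(1/|\varepsilon|)$, uniformly in $\rho$. In particular, $\mathcal W-a^2$ and its derivative in $a$ tend to zero uniformly. By the implicit function theorem, on this set
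$$
\{\mathcal W>c\}=\{a>a_*(\varepsilon,N)\},\qquad a_*(0,N)=\sqrt c,
$$
and the derivatives of $a_*$ in $\varepsilon$ satisfy bounds of the same kind.

Now expand $\mathrm P(a>a_*\mid N)$ by Taylor's formula. The coefficients are polynomials in $N$. Taking expectations shows that $R(\Omega,\rho)$ is a quadratic polynomial in $\varepsilon$ up to an error $o(|\varepsilon|^2)$, uniformly in $\rho$. The same representation shows that a change of $\mathcal W$ of order $|\varepsilon|^3$, up to logarithmic factors, changes the probability by $o(|\varepsilon|^2)$. We call such terms negligible.

Replacing $\varepsilon_j$ by $-\varepsilon_j$ amounts to changing the sign of row $j$ of $M$, which does not affect the law of $\mathcal W$. The polynomial is therefore even in each variable, and
$$
R(\Omega,\rho)=\alpha_0+\sum_{j=1}^p\kappa_j(\rho)\,\varepsilon_j^2+o(|\varepsilon|^2). \tag{5.7}
$$

*Step 2: the coefficients.* By symmetry it suffices to compute $\kappa_1$. We may set $\varepsilon_1=\epsilon>0$ and all other $\varepsilon_j=0$. Put $r=\rho_1$. Let $\zeta\in\mathbb R^m$ consist of the entries $1,p+1,\dots,k$ of the first column of $G$, and put $\xi=\epsilon^{-1}e_1+\zeta$. Partialling out the other columns gives
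$$
\mathcal W=\frac{\chi^2_{p-1}+t^2}{1-2rt/|\xi|+t^2/|\xi|^2},\qquad
t=rs+\sqrt{1-r^2}\,\eta_0,\qquad s=\frac{\xi^\top\zeta}{|\xi|},
$$
where $\chi^2_{p-1}$, $\eta_0\sim\mathcal N(0,1)$ and $\zeta$ are independent.

Let $\Lambda=|\zeta|^2-\zeta_1^2\sim\chi^2_d$. Up to negligible terms,
$$
s=\zeta_1\big(1-\tfrac32\epsilon^2\Lambda\big)+\epsilon\Lambda,\qquad|\xi|^{-1}=\epsilon-\epsilon^2s .
$$
Given $\Lambda$, this expression for $s$ is normally distributed. Since $\mathrm E\Lambda=d$ and $\mathrm E(\Lambda^2-3\Lambda)=d(d-1)$, its density with respect to the standard normal law is
$$
1+\epsilon d\,s+\tfrac12\epsilon^2d(d-1)(s^2-1),
$$
with an $L^1$ error $o(\epsilon^2)$. The denominator of $\mathcal W$ becomes $1-2r\epsilon t+\epsilon^2(t^2+2rts)$.

When $s$ is standard normal, so is $t$, and $s-rt$ is centred and independent of $t$. Averaging over $s-rt$, we find that up to $o(\epsilon^2)$ the rejection probability equals
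$$
\mathrm E\Big[\Big(1+\epsilon rd\,t+\tfrac12\epsilon^2r^2d(d-1)(t^2-1)\Big)\,
\mathbb 1\Big\{q>c\big(1-2r\epsilon t+\epsilon^2(1+2r^2)t^2\big)\Big\}\Big].
$$
Here $q\sim\chi^2_p$ and $t=\sqrt q\,v$, where $v$ is the first coordinate of an independent uniform unit vector in $\mathbb R^p$. Up to negligible terms, the event in the indicator is
$$
q>c-2r\epsilon vc^{3/2}+\epsilon^2v^2c^2(1+4r^2).
$$
We have $\mathrm Ev=0$, $\mathrm Ev^2=1/p$ and $\int_c^\infty(q/p-1)f_p(q)\,dq=2cf_p(c)/p$. Collecting the terms of order $\epsilon^2$ gives
$$
p\,\kappa_1=-(1+4r^2)c^2f_p(c)-2r^2c^3f_p'(c)+2r^2d\,c^2f_p(c)+r^2d(d-1)\,cf_p(c).
$$
Since $2cf_p'(c)=(p-2-c)f_p(c)$, the right-hand side equals $cf_p(c)(\gamma r^2-c)$. Together with (5.7), this proves (4.1).

Finally, the supremum of $\gamma\rho^\top\Omega^{-1}\rho$ over $|\rho|\le1$ is $\max(\gamma,0)/\omega_{\min}$. It has the same value for the two matrices in (4.2), so only the trace term contributes to the limit. $\square$

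**Proof of Proposition 3.** For $k=p$ we have $P_X=I$ and $\Delta=X^{-1}w$. Take $\Omega=\operatorname{diag}(\omega,L,\dots,L)$ and $\rho=e_1$, so that $w$ is the first column of $G$. As $L\to\infty$, we have $\Delta\to e_1w_1/(\sqrt\omega+w_1)$. Therefore, almost surely,
$$
\mathcal W\to|w|^2\big(1+w_1/\sqrt\omega\big)^2,\qquad kT_{CD}\to(\sqrt\omega+w_1)^2. \tag{5.8}
$$

(a) Here $\omega=c=2\log20$. Write $w=\sqrt c\,x\,(\cos\vartheta,\sin\vartheta)^\top$. The angle $\vartheta$ is uniform and independent of $x$, and $\mathrm P(x>t)=20^{-t^2}$. For $|\vartheta|\le\pi/2$, the limit of $\mathcal W$ exceeds $c$ exactly when $x(1+x\cos\vartheta)>1$. Hence
$$
\liminf_{L\to\infty}R(\Omega)\ge\frac1\pi\int_0^{\pi/2}20^{-4/(1+\sqrt{1+4\cos\vartheta})^2}\,d\vartheta .
$$
The integrand is decreasing. At $\vartheta=j\pi/12$ for $j=1,\dots,6$, it is at least
$$
0.31,\quad0.29,\quad0.25,\quad0.20,\quad0.13,\quad0.05 .
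$$
The right-hand side is thus at least $1.23/12>0.10$. By (5.8), the limit of $\mathrm P(T_{CD}>7.03)$ is at least
$$
\mathrm P\big(w_1>\sqrt{14.06}-\sqrt{2\log20}\big)\ge\mathrm P(w_1>1.303)>0.096 .
$$

(b) As $p\to\infty$, we have $|w|^2/c\to1$ in probability. The probability that the first limit in (5.8) exceeds $c$ therefore tends to $\mathrm P(|1+w_1/\sqrt\omega|>1)$, which is larger than $1/2$. This proves the second assertion.

For the first, let $M=\sqrt\omega I$. By invariance we may take $\rho=re_1$ with $0\le r\le1$. The vector $v=\sqrt{1-r^2}\,\eta-r\sqrt\omega\,e_1$ is independent of $X$, and $\Delta-\rho=X^{-1}v$. Thus
$$
\mathcal W=\frac{|w|^2}{1-r^2+|X^{-1}v|^2}\le\frac{|w|^2}{|v|^2}\cdot\frac{|v|^2}{|X^{-1}v|^2}. \tag{5.9}
$$
For every $r$, $|v|^2$ is at least the smallest eigenvalue of the Gram matrix of $\eta$ and $\sqrt\omega\,e_1$. This eigenvalue tends to $\omega$ in probability.

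The law of $X$ is invariant under orthogonal conjugation and under transposition. Hence the last factor in (5.9) has the law of $W_{11\cdot2}$, whatever the value of $r$. By (3.1) and (3.2), this law is conditionally $\chi^2_1(\omega Q_1)$.

It remains to show that $Q_1\to0$ in probability. We have $W_{(1)}=A^\top A$, where $A-\sqrt\omega I$ is a standard normal square matrix of order $p-1$. Fix a small $\epsilon>0$. By the quarter-circle law and Weyl's inequality, with probability tending to one at least $\epsilon p/2$ singular values of $A$ are below $2\epsilon\sqrt p$. Therefore
$$
z^\top W_{(1)}^{-1}z\ge\frac1{8\epsilon}-o_P(1).
$$
Since $\epsilon$ is arbitrary, $Q_1\to0$. The last factor in (5.9) thus converges in distribution to $\chi^2_1$, and $\limsup_{p\to\infty}R(\omega I)\le\mathrm P(\chi^2_1>\omega)$. $\square$

## References

Andrews, I., Stock, J. H. and Sun, L. (2019). Weak instruments in instrumental variables regression: theory and practice. *Annual Review of Economics*, 11:727–753.

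Bakry, D. and Ledoux, M. (1996). Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Inventiones Mathematicae*, 123:259–281.

Banks, J., Kulkarni, A., Mukherjee, S. and Srivastava, N. (2021). Gaussian regularization of the pseudospectrum and Davies' conjecture. *Communications on Pure and Applied Mathematics*, 74:2114–2131.

Bodnar, T., Dette, H. and Parolya, N. (2019). Testing for independence of large dimensional vectors. *Annals of Statistics*, 47:2977–3008. arXiv:1708.03964.

Cragg, J. G. and Donald, S. G. (1993). Testing identifiability and specification in instrumental variable models. *Econometric Theory*, 9:222–240.

Guggenberger, P., Kleibergen, F., Mavroeidis, S. and Chen, L. (2012). On the asymptotic sizes of subset Anderson–Rubin and Lagrange multiplier tests in linear instrumental variables regression. *Econometrica*, 80:2649–2666.

Hamilton, R. S. (1993). A matrix Harnack estimate for the heat equation. *Communications in Analysis and Geometry*, 1:113–126.

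Hillier, G. and Kan, R. (2022). Properties of the inverse of a noncentral Wishart matrix. *Econometric Theory*, 38:1092–1116.

Hillier, G. H., Kinal, T. W. and Srivastava, V. K. (1984). On the moments of ordinary least squares and instrumental variables estimators in a general structural equation. *Econometrica*, 52:185–202.

Lee, D. S., McCrary, J., Moreira, M. J. and Porter, J. (2022). Valid $t$-ratio inference for IV. *American Economic Review*, 112:3260–3290.

Lewis, D. J. and Mertens, K. (2025). A robust test for weak instruments for 2SLS with multiple endogenous regressors. *Review of Economic Studies*.

Montiel Olea, J. L. and Pflueger, C. (2013). A robust test for weak instruments. *Journal of Business & Economic Statistics*, 31:358–369.

Morimune, K. (1989). $t$ test in a structural equation. *Econometrica*, 57:1341–1360.

Richardson, D. H. (1968). The exact distribution of a structural coefficient estimator. *Journal of the American Statistical Association*, 63:1214–1226.

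Rothenberg, T. J. (1984). Approximating the distributions of econometric estimators and test statistics. In *Handbook of Econometrics*, volume 2, pages 881–935. North-Holland, Amsterdam.

Sanderson, E. and Windmeijer, F. (2016). A weak instrument $F$-test in linear IV models with multiple endogenous variables. *Journal of Econometrics*, 190:212–221.

Sawa, T. (1972). Finite-sample properties of the $k$-class estimators. *Econometrica*, 40:653–680.

Skeels, C. L. and Windmeijer, F. (2018). On the Stock–Yogo tables. *Econometrics*, 6(4):44.

Śniady, P. (2002). Random regularization of Brown spectral measure. *Journal of Functional Analysis*, 193:291–313.

Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with weak instruments. *Econometrica*, 65:557–586.

Stock, J. H. and Yogo, M. (2005). Testing for weak instruments in linear IV regression. In *Identification and Inference for Econometric Models: Essays in Honor of Thomas Rothenberg*, pages 80–108. Cambridge University Press, Cambridge.
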